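\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\bC}{\mathbb C}
\newcommand{\bR}{\mathbb R}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cF}{\mathcal F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cn}{\bC^n}
\newcommand{\adj}{\Lambda^{\circ}}
\DeclareMathOperator{\type}{type}

\newtheorem{tm}{Theorem}[section]
\newtheorem{lemma}[tm]{Lemma}
\newtheorem{prop}[tm]{Proposition}
\newtheorem{cor}[tm]{Corollary}

\begin{document}

\begin{abstract}
We estimate the smallest type of a transcendental entire function of $n$
variables that takes integer values on a lattice with complex
multiplication. This type is at least $1/e$ times the smallest type of a
non-zero function vanishing on the lattice, and the factor $1/e$ is optimal
in every dimension. For a self-dual lattice the smallest type is exactly
$\pi/(2e)$. Thus Gramain's solution of Gelfond's problem extends to these
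lattices with a constant that does not depend on $n$.
\end{abstract}

\title[Integer-Valued Entire Functions on a Lattice]{Integer-Valued Entire
Functions of Several Complex Variables on a Lattice and Gelfond's Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

We investigate how slowly a transcendental entire function on $\cn$ can grow
if all its values on a lattice are integers. We will see that the answer is
governed by the sampling and interpolation properties of the lattice in the
Bargmann-Fock space.

Let $K\subseteq\bC$ be an imaginary quadratic field with ring of integers
$\cO$. The basic case is $\cO=\bZ[i]$. A lattice $\Lambda\subseteq\cn$
always has rank $2n$, and $|\Lambda|$ denotes its covolume. We call $\Lambda$
an \emph{$\cO$-lattice}, if $\cO\Lambda\subseteq\Lambda$, and we call an
entire function $f$ \emph{integer-valued}, if $f(\Lambda)\subseteq\cO$. With
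the Euclidean norm $|z|$ we set
$$
M(f,r)=\max_{|z|\le r}|f(z)|,\qquad
\type f=\limsup_{r\to\infty}\frac{\log^+M(f,r)}{r^2}\,.
$$
Gelfond's problem for $\Lambda$ is to find the number
\begin{equation}\label{eq:gamma}
\gamma(\Lambda)=\inf\{\type f:\ f\text{ is integer-valued and not a
polynomial}\}.
\end{equation}

For one variable the answer is known. After a first result of
Fukasawa~\cite{Fu}, Gelfond~\cite{Ge} proved that $\gamma(\bZ[i])>0$.
Gruman~\cite{Gru} and Masser~\cite{Ma} narrowed down the range of the
constant, and Gramain~\cite{Gra} showed that
\begin{equation}\label{eq:gramain}
\gamma(\cO)=\frac{\pi}{2e\,|\cO|},\qquad\text{in particular}\quad
\gamma(\bZ[i])=\frac{\pi}{2e}\,.
\end{equation}

In several variables one may restrict $f$ to the complex lines that meet
$\Lambda$ in a lattice and apply \eqref{eq:gramain}. This works well for
$\bZ[i]^n$, but poorly for lattices without short vectors. One may also use a
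Schwarz lemma based on Lelong's bound for the area of a zero set, as in
Bombieri and Lang~\cite{BL}, but then a constant depending on $n$ is lost. In
the opposite direction, the known extremal functions depend on one variable
only.

We compare \eqref{eq:gamma} with the purely analytic quantity
$$
\sigma(\Lambda)=\inf\{\type F:\ F\not\equiv0,\ F|_\Lambda=0\}.
$$
For $n=1$ the infimum is attained by a normalized Weierstrass
$\sigma$-function and equals $\pi/(2|\Lambda|)$. For $n>1$ it is not
determined by the covolume, see~\cite{G11,GL}. We also need the adjoint lattice
$$
\adj=\{\mu\in\cn:\ \operatorname{Im}\langle\lambda,\mu\rangle\in\bZ
\text{ for all }\lambda\in\Lambda\},\qquad
\langle z,w\rangle=\sum_j z_j\bar w_j .
$$

Our first result determines $\gamma(\Lambda)$ up to the factor $e$ for all
$\cO$-lattices in all dimensions.

\begin{tm}\label{tm:general}
For every $\cO$-lattice $\Lambda\subseteq\cn$,
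\begin{equation}\label{eq:main}
\frac{\sigma(\Lambda)}{e}\ \le\ \gamma(\Lambda)\ \le\
\min\Big\{\sigma(\Lambda),\ \frac{\pi^2}{4e\,\sigma(\adj)}\Big\}.
\end{equation}
\end{tm}

Our second result is the exact value for symplectic lattices. We say that
$\Lambda$ is \emph{symplectic}, if $\Lambda=c\adj$ for some $c>0$. Every
lattice in $\bC$ is symplectic. For $\cO=\bZ[i]$ the symplectic
$\cO$-lattices are the dilates of the unimodular Hermitian lattices.

\begin{tm}\label{tm:sympl}
Let $\Lambda\subseteq\cn$ be a symplectic $\cO$-lattice and
$\gamma_0=\dfrac{\pi}{2e\,|\Lambda|^{1/n}}$.

(i) Every integer-valued entire function of type less than $\gamma_0$ is a
polynomial.

(ii) There are uncountably many integer-valued entire functions of type
$\gamma_0$.
\end{tm}

An example shows that this is not a statement about one variable in disguise.
Let $\Lambda\subseteq\bC^4$ consist of the vectors $z/(1+i)$, where
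$z\in\bZ[i]^4$ and
$$
z_1\equiv z_2\equiv z_3\equiv z_4\pmod{1+i},\qquad
z_1+z_2+z_3+z_4\equiv0\pmod 2 .
$$
This is the lattice $E_8$. It satisfies $\Lambda=\adj$, and $|v|^2\ge2$ for
all non-zero $v\in\Lambda$. Suppose that $f=g\circ\ell$ is transcendental and
integer-valued, where $\ell$ is a linear form. Then the $\bZ[i]$-module
$\ell(\Lambda)$ is not dense in $\bC$, hence discrete, and we may assume that
$\ell(\Lambda)=\bZ[i]$. Thus $\ell=\langle\cdot,v\rangle$ for some
$v\in\Lambda$, and \eqref{eq:gramain} gives
$\type f=|v|^2\type g\ge\pi/e$. On the other hand,
Theorem~\ref{tm:sympl} says:
\begin{center}
\emph{The smallest type on $E_8$ is $\pi/(2e)$.}
\end{center}

The lower bound in \eqref{eq:main} follows the transcendence scheme of
Gramain~\cite{Gra}, which in turn builds on Waldschmidt's proof of P\'olya's
theorem~\cite{Wa}. The new ingredient is a Schwarz lemma for lattices in $\cn$
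with the optimal exponent. For the upper bound we adjust the values at the
lattice points one after the other, as is done in one variable with Newton
series. The products $\prod(z-\lambda)$ are no longer available, and we obtain
a substitute from the duality between sampling and interpolation.

We do not solve Gelfond's problem for every $\cO$-lattice. If $\Lambda$ is
not symplectic, the two sides of \eqref{eq:main} may differ, and we give an
undecided example at the end.

Section~2 contains the necessary facts about Fock spaces and integer-valued
polynomials. In Section~3 we construct integer-valued functions of small type.
Section~4 is devoted to the Schwarz lemma. In Section~5 we prove the lower
bound, complete the proofs of both theorems, and discuss further lattices.

\section{Fock Spaces, Lattices, and Polynomials}

We write $B(w,r)$ for the open ball and $B_r=B(0,r)$. The letters $C$ and $c$
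denote positive constants that may change from line to line. Note that the
type of an entire function is invariant under translations.

\subsection{Sampling and interpolation on a lattice}

For $t>0$ let $\cF^2_t$ and $\cF^\infty_t$ be the spaces of entire functions
on $\cn$ for which $|F(z)|e^{-\pi t|z|^2/2}$ belongs to $L^2(\cn)$ and
$L^\infty(\cn)$, respectively. The reproducing kernel of $\cF^2_t$ is
$t^ne^{\pi t\langle z,w\rangle}$. The Fock shifts
$$
\beta_\zeta F(z)=e^{\pi t\langle z,\zeta\rangle-\pi t|\zeta|^2/2}F(z-\zeta)
$$
translate the function $|F(z)|e^{-\pi t|z|^2/2}$ by $\zeta$. Consider the
bounded map
\begin{equation}\label{eq:eval}
\cF^2_t\to\ell^2(\Lambda),\qquad
F\mapsto\big(F(\lambda)e^{-\pi t|\lambda|^2/2}\big)_{\lambda\in\Lambda}.
\end{equation}
The lattice is \emph{sampling} for $\cF^2_t$, if this map is bounded below,
and \emph{interpolating}, if it is onto.

\begin{prop}\label{prop:dual}
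For a lattice $\Lambda\subseteq\cn$ and $t>0$ the following conditions are
equivalent.

(i) The only function in $\cF^\infty_t$ that vanishes on $\Lambda$ is $0$.

(ii) $\Lambda$ is sampling for $\cF^2_t$.

(iii) $\adj$ is interpolating for $\cF^2_{1/t}$.
\end{prop}

A dilation reduces this to $t=1$. After the Bargmann transform,
(i)$\Leftrightarrow$(ii) is then one of Gr\"ochenig's characterizations of
Gabor frames~\cite{G07}, and (ii)$\Leftrightarrow$(iii) is the duality
principle for Gabor systems~\cite{FK,Ja,RS}. For a formulation in Fock space
see also Gr\"ochenig and Lyubarskii~\cite[Prop.~2.1]{GL}.

Condition (i) holds when $\pi t/2<\sigma(\Lambda)$ and fails when
$\pi t/2>\sigma(\Lambda)$. A given lattice is sampling for small $t$, but not
for large $t$ (see~\cite{G01}), so that $0<\sigma(\Lambda)<\infty$. If we
apply the proposition to $\adj$, we find that
\begin{equation}\label{eq:interp}
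\Lambda\text{ is interpolating for }\cF^2_t\quad\text{whenever}\quad
t>\frac{\pi}{2\sigma(\adj)}\,.
\end{equation}

\subsection{Symplectic lattices}

The next lemma is the completeness of the von Neumann
lattice~\cite{BBGK,Pe}. We recall the usual proof.

\begin{lemma}\label{lem:sympl}
If $\Lambda=\adj$, then $\sigma(\Lambda)\ge\pi/2$.
\end{lemma}

\begin{proof}
A function of type less than $\pi/2$ lies in $\cF^2_1$. So we must show that
the reproducing kernels at the points of $\Lambda$ are complete in $\cF^2_1$.
The alternating form $\operatorname{Im}\langle\cdot,\cdot\rangle$ is
unimodular on $\Lambda$, hence $\Lambda$ is the image of $\bZ^{2n}$ under a
symplectic matrix. The inverse Bargmann transform and a metaplectic operator
therefore map these kernels to multiples of the functions
$e^{2\pi il\cdot x}g(x-k)$, $k,l\in\bZ^n$, where $g\in L^2(\bR^n)$ is a
generalized Gaussian~\cite[Ch.~9]{G01}. Such a system is complete if the Zak
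transform of $g$ is non-zero almost everywhere~\cite[Ch.~8]{G01}. This is
the case, because the Zak transform of $g$ is real-analytic and not
identically zero.
\end{proof}

\subsection{Integer-valued polynomials}

We need about $D^n$ integer-valued polynomials whose size on the ball of
radius $\sqrt D$ is only exponential in $D$. The monomials are too large. We
divide by the fixed divisors that were introduced by P\'olya~\cite{Po} and
Ostrowski~\cite{Os}.

\begin{lemma}\label{lem:poly}
Let $\Lambda$ be an $\cO$-lattice. For every integer $D\ge1$ there are $D^n$
linearly independent integer-valued polynomials $P_\alpha$ such that
\begin{equation}\label{eq:poly}
|P_\alpha(z)|\le C_\eta^{\,D}e^{\eta|z|^2}\qquad
\text{for all }z\in\cn,\ \eta>0 .
\end{equation}
The constant $C_\eta>1$ depends only on $\eta$, $\Lambda$, and $\cO$.
\end{lemma}

\begin{proof}
We first work in one variable and fix $k\ge0$. Let $\mathfrak p$ be a prime
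ideal of norm $q=N\mathfrak p\le k$ and $m=\lfloor k/q\rfloor$. The monic
polynomial $(w^q-w)^mw^{k-qm}$ maps $\cO$ into $\mathfrak p^m$. By the Chinese
remainder theorem, applied to the coefficients, there is a monic
$Q_k\in\cO[w]$ of degree $k$ that maps $\cO$ into the ideal
$$
\mathfrak g_k=\prod_{N\mathfrak p\le k}
\mathfrak p^{\lfloor k/N\mathfrak p\rfloor}.
$$
The estimates of Mertens and Chebyshev for the field $K$,
$$
\sum_{N\mathfrak p\le k}\frac{\log N\mathfrak p}{N\mathfrak p}=\log k+O(1),
\qquad \sum_{N\mathfrak p\le k}\log N\mathfrak p=O(k),
$$
show that $N\mathfrak g_k\ge C^{-k}k!$. By Minkowski's theorem there is a
non-zero $c_k\in\mathfrak g_k^{-1}$ with $|c_k|^2\le C^{k+1}/k!$. The
polynomial $c_kQ_k$ maps $\cO$ into $\cO$ and has leading coefficient $c_k$.

Let $A$ be the covering radius of $\cO$ in $\bC$. We subtract from $c_kQ_k$
suitable $\cO$-multiples of $c_jQ_j$ for $j=k-1,\dots,0$, in this order. The
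result is a polynomial $q_k$ of degree $k$ with $q_k(\cO)\subseteq\cO$ whose
$j$-th coefficient has modulus at most $A|c_j|$ for $j<k$. Since
$|w|^{2j}/j!\le(2\eta)^{-j}e^{2\eta|w|^2}$, we obtain
$$
|q_k(w)|\le(1+A)\sum_{j=0}^k|c_j||w|^j\le C(\eta)^{k+1}e^{\eta|w|^2}.
$$

The space $\bQ\Lambda$ has dimension $n$ over $K$, and a $K$-basis of it is a
$\bC$-basis of $\cn$. After clearing denominators, the coordinates with
respect to this basis are independent linear forms $\ell_1,\dots,\ell_n$ with
$\ell_j(\Lambda)\subseteq\cO$. The products
$P_\alpha=\prod_{j}q_{\alpha_j}\circ\ell_j$ with $0\le\alpha_j<D$ have the
required properties.
\end{proof}

\section{A Construction of Integer-Valued Functions via Interpolation}

The construction consists of three steps.
\begin{enumerate}
\item Interpolate on $\Lambda$ by functions in a Fock space, using
\eqref{eq:interp}.
\item Truncate their Taylor series to obtain polynomials that vanish at all
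but one of the lattice points in a ball.
\item Add bounded multiples of these polynomials, each of which moves one more
value into $\cO$.
\end{enumerate}

\subsection{A substitute for the Newton polynomials}

The passage from Fock space to polynomials by truncation is used in one
variable by Gr\"ochenig and Ortega-Cerd\`a~\cite{GO}.

\begin{lemma}\label{lem:newton}
Assume that $\Lambda$ is interpolating for $\cF^2_t$, and let $\theta>\pi t$.
There is a constant $C$ with the following property. If $\mu\in\Lambda$ and
$R=|\mu|$ is large enough, then there is a polynomial $\Phi_\mu$ of degree at
most $\theta R^2$ such that
\begin{equation}\label{eq:newton1}
\Phi_\mu(\mu)=1,\qquad \Phi_\mu(\lambda)=0\quad\text{for }
\lambda\in\Lambda\setminus\{\mu\},\ |\lambda|\le|\mu|,
\end{equation}
and
\begin{equation}\label{eq:newton2}
|\Phi_\mu(z)|\le
\begin{cases}
Ce^{-\pi t(R^2-|z|^2)/2}, & |z|\le R,\\[2pt]
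Ce^{\theta|z|^2/(2e)}, & |z|\ge R.
\end{cases}
\end{equation}
\end{lemma}

\begin{proof}
Let $\Lambda_R=\{\lambda\in\Lambda:|\lambda|\le R\}$ and let
$E:\cF^2_t\to\ell^2(\Lambda_R)$ be the map \eqref{eq:eval} followed by
restriction to $\Lambda_R$. By hypothesis $E$ has a linear right inverse $I$
whose norm is bounded independently of $R$. Let $\Pi$ be the orthogonal
projection of $\cF^2_t$ onto the polynomials of degree at most $\theta R^2$.

Put $q=\theta/(\pi t)>1$. For $|z|\le R$ and $x=\pi t|z|^2$, the expansion of
the reproducing kernel into homogeneous parts gives
\begin{align*}
|(F-\Pi F)(z)|^2e^{-x}
&\le t^n\|F\|^2e^{-x}\sum_{k>\theta R^2}\frac{x^k}{k!}
\le t^n\|F\|^2q^{-\theta R^2}e^{(q-1)x}\\
&\le t^n\|F\|^2e^{-\pi tR^2(q\log q-q+1)} .
\end{align*}
Here $q\log q-q+1>0$, and $\Lambda_R$ has $O(R^{2n})$ points. Consequently
$\|E\Pi I-\mathrm{Id}\|\le1/2$ for large $R$. With the unit vector
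$\delta_\mu\in\ell^2(\Lambda_R)$ we set
$$
\Phi_\mu=e^{-\pi tR^2/2}\,\Pi I(E\Pi I)^{-1}\delta_\mu .
$$
Then \eqref{eq:newton1} holds and $\|\Phi_\mu\|\le Ce^{-\pi tR^2/2}$, which
yields the first estimate in \eqref{eq:newton2}. In particular,
$M(\Phi_\mu,R)\le C$. The maximum principle on the complex lines through the
origin now shows that
$$
|\Phi_\mu(z)|\le C\,(|z|/R)^{\theta R^2}\qquad\text{for }|z|\ge R .
$$
The second estimate follows from the inequality $\log y\le y^2/(2e)$.
\end{proof}

\subsection{Successive rounding}

\begin{prop}\label{prop:construct}
For every lattice $\Lambda\subseteq\cn$ there are uncountably many
transcendental entire functions $f$ with $f(\Lambda)\subseteq\cO$ and
$$
\type f\le\frac{\pi^2}{4e\,\sigma(\adj)}\,.
$$
\end{prop}

\begin{proof}
Put $t_0=\pi/(2\sigma(\adj))$. By \eqref{eq:interp}, Lemma~\ref{lem:newton}
applies with $t_j=t_0+1/j$ and $\theta_j=\pi(t_0+2/j)$ for every $j\ge1$. Let
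$C_j$ be the corresponding constant. For large $|\mu|$ we choose an index
$j=j(\mu)$ that tends to infinity with $|\mu|$, but so slowly that the lemma
is applicable to $\mu$ and $C_j\le e^{|\mu|}$. Let $\Phi_\mu$ be the resulting
polynomial. For the finitely many remaining $\mu$ we take any polynomial
satisfying \eqref{eq:newton1}.

Let $\tau>\pi t_0/(2e)$ and $R=|\mu|$. By \eqref{eq:newton2},
$$
|\Phi_\mu(z)|e^{-\tau|z|^2}\le
\begin{cases}
e^{R}\,e^{-\min\{\tau,\,\pi t_0/2\}R^2}, & |z|\le R,\\[2pt]
e^{R}\,e^{-(\tau-\theta_j/(2e))R^2}, & |z|\ge R,
\end{cases}
$$
as soon as $R$ is large. Since $\theta_j\to\pi t_0$, it follows that
$$
\sum_{\mu\in\Lambda}\ \sup_{z\in\cn}|\Phi_\mu(z)|e^{-\tau|z|^2}<\infty .
$$
As $\tau$ was arbitrary, every series $f=\sum_\mu a_\mu\Phi_\mu$ with bounded
coefficients is an entire function of type at most $\pi t_0/(2e)$.

Enumerate $\Lambda=\{\mu_1,\mu_2,\dots\}$ so that $|\mu_k|$ is
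non-decreasing. By \eqref{eq:newton1},
$$
f(\mu_k)=a_{\mu_k}+\sum_{j<k}a_{\mu_j}\Phi_{\mu_j}(\mu_k).
$$
Suppose that the coefficients with $j<k$ are given. If $A$ is the covering
radius of $\cO$, there are at least two values of $a_{\mu_k}$ with
$|a_{\mu_k}|\le A+1$ and $f(\mu_k)\in\cO$. Different sequences of choices lead
to different functions, so we obtain uncountably many integer-valued
functions. Only countably many of them are polynomials, because a polynomial
of given degree is determined by its values on a fixed finite subset of
$\Lambda$.
\end{proof}

\section{A Schwarz Lemma on a Lattice}

We now turn the qualitative information contained in $\sigma(\Lambda)$ into an
estimate for functions that vanish only on a finite part of $\Lambda$. The
first step is an instance of Beurling's method of weak limits~\cite{Be}.

\begin{lemma}\label{lem:local}
Let $0<\theta<2\sigma(\Lambda)$. There is an $L>0$ such that
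$$
|F(w)|e^{-\theta|w|^2/2}\le\frac12\sup_{z\in B(w,L)}|F(z)|e^{-\theta|z|^2/2}
$$
whenever $w\in\cn$ and the entire function $F$ vanishes on
$\Lambda\cap B(w,L)$.
\end{lemma}

\begin{proof}
Otherwise there is a counterexample $(F_k,w_k)$ for every $L=k\ge1$. After a
Fock shift by a lattice vector, with $t=\theta/\pi$, we may assume that the
points $w_k$ are bounded, and then that $w_k\to w$. We normalize $F_k$ so that
the left-hand side equals $1$. Then $|F_k(z)|\le2e^{\theta|z|^2/2}$ on
$B(w_k,k)$. By Montel's theorem a subsequence converges locally uniformly to
an entire function $F$ with $F(w)\ne0$, $F|_\Lambda=0$, and
$\type F\le\theta/2<\sigma(\Lambda)$. This is impossible.
\end{proof}

\begin{prop}[Schwarz lemma]\label{prop:schwarz}
Let $\Lambda\subseteq\cn$ be a lattice and $0<\theta<2\sigma(\Lambda)$. There
is an $R_0$ with the following property. If $\rho>R\ge R_0$ and the entire
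function $F$ vanishes on $\Lambda\cap B_R$, then
\begin{equation}\label{eq:schwarz}
M(F,R)\le\Big(\frac R\rho\Big)^{\theta R^2}M(F,\rho).
\end{equation}
\end{prop}

\begin{proof}
Choose $\theta'$ with $\theta<\theta'<2\sigma(\Lambda)$, let $L$ be given by
Lemma~\ref{lem:local} for $\theta'$, and put $r=R-L$. We take $R_0>L$ so large
that $\theta'r^2\ge\theta R^2$ for $R\ge R_0$. Define the continuous weight
$$
\varphi(z)=
\begin{cases}
\theta'|z|^2/2, & |z|\le r,\\[2pt]
\theta'r^2\big(\tfrac12+\log(|z|/r)\big), & |z|\ge r .
\end{cases}
$$
Since $\log y\le(y^2-1)/2$, we have $\varphi(z)\le\theta'|z|^2/2$ everywhere.

Assume that $F\not\equiv0$ and let $m>0$ be the maximum of $|F|e^{-\varphi}$
on $\overline{B_\rho}$. If $|w|\le r$, then $B(w,L)\subseteq B_R$, and
Lemma~\ref{lem:local} yields
$$
|F(w)|e^{-\varphi(w)}\le
\frac12\sup_{z\in B(w,L)}|F(z)|e^{-\theta'|z|^2/2}\le\frac m2 .
$$
Thus the maximum is attained at a point $z_0$ with $r<|z_0|\le\rho$. On the
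complex line $\bC z_0$ the function $\log|F|-\varphi$ is subharmonic in the
annulus $r<|z|<\rho$, and on the inner circle it is at most $\log(m/2)$. By
the maximum principle it takes the value $\log m$ on the outer circle.
Comparing the spheres of radii $R$ and $\rho$, we obtain
$$
M(F,R)\le(R/\rho)^{\theta'r^2}M(F,\rho),
$$
and \eqref{eq:schwarz} follows.
\end{proof}

The constant $2\sigma(\Lambda)$ cannot be increased. Indeed, suppose that
\eqref{eq:schwarz} holds for some $\theta$, and apply it with $\rho=R+1$ and
$R=R_0,R_0+1,\dots$ to a non-zero function $F$ vanishing on $\Lambda$. This
gives $\type F\ge\theta/2$.

The following consequence is the source of the factor $1/e$.

\begin{cor}\label{cor:extra}
Let $0<\tau<\sigma(\Lambda)/e$. There are $\varepsilon>0$ and $R_0$ with the
following property. If $R\ge R_0$ and an integer-valued entire function $F$
vanishes on $\Lambda\cap B_R$ and satisfies
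\begin{equation}\label{eq:bound}
|F(z)|\le e^{\varepsilon R^2+\tau|z|^2}\qquad\text{for all }z\in\cn,
\end{equation}
then $F\equiv0$.
\end{cor}

\begin{proof}
Choose $\theta$ and $\varepsilon>0$ with
$e\tau+\varepsilon<\theta/2<\sigma(\Lambda)$, and take $R_0$ from
Proposition~\ref{prop:schwarz}. Suppose that $F$ does not vanish on all of
$\Lambda$. Let $\lambda\in\Lambda$ be a point of least norm with
$F(\lambda)\ne0$, and put $R_1=|\lambda|\ge R$. A non-zero element of $\cO$
has modulus at least $1$. By \eqref{eq:schwarz} with the radii $R_1$ and
$\sqrt e\,R_1$,
$$
1\le|F(\lambda)|\le e^{-\theta R_1^2/2}\,e^{\varepsilon R^2+e\tau R_1^2}<1,
$$
which is absurd. Hence $F|_\Lambda=0$. Since
$\type F\le\tau<\sigma(\Lambda)$, we conclude that $F\equiv0$.
\end{proof}

\section{Integer-Valued Functions of Small Type}

From now on $\Lambda$ is an $\cO$-lattice. As in~\cite{Gra}, an auxiliary
function produces difference equations for $f$, and these equations restrict
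the growth of $f$.

\subsection{Linear relations and difference equations}

\begin{prop}\label{prop:relation}
Let $0\le\tau_0<\sigma(\Lambda)/e$. There is an integer $T$ such that any $T$
integer-valued entire functions $f_1,\dots,f_T$ of type at most $\tau_0$ are
linearly dependent over $\bC[z]$.
\end{prop}

\begin{proof}
Choose $\eta>0$ with $\tau=\tau_0+2\eta<\sigma(\Lambda)/e$. Let $\varepsilon$
be given by Corollary~\ref{cor:extra} for this $\tau$, and set
$\delta=\varepsilon/(4\log C_\eta)$ with $C_\eta$ from \eqref{eq:poly}. These
numbers depend neither on $T$ nor on the functions $f_j$. For large $R$ put
$$
D=\lceil\delta R^2\rceil,\qquad H=\lfloor e^{\varepsilon R^2/4}\rfloor ,
$$
and consider the integer-valued functions
$$
F_a=\sum_{j=1}^T\sum_\alpha a_{j\alpha}P_\alpha f_j,\qquad
a_{j\alpha}\in\bZ,\quad |a_{j\alpha}|\le H .
$$
We have $|f_j(z)|\le Ce^{(\tau_0+\eta)|z|^2}$, and therefore
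$$
|F_a(z)|\le CTD^nH\,C_\eta^{\,D}e^{\tau|z|^2}.
$$
Since $HC_\eta^{\,D}\le C_\eta e^{\varepsilon R^2/2}$, all $F_a$ satisfy
\eqref{eq:bound} when $R$ is large enough.

In particular, at each of the $O(R^{2n})$ points of $\Lambda\cap B_R$ the
value of $F_a$ is an element of $\cO$ of modulus at most
$e^{(\varepsilon+\tau)R^2}$. So there are at most $\exp(C_0R^{2n+2})$ possible
restrictions of $F_a$ to $\Lambda\cap B_R$, where $C_0$ depends only on
$\Lambda$, $\cO$, $\varepsilon$, and $\tau$. On the other hand, the number of
arrays $a$ with $0\le a_{j\alpha}\le H$ is
$$
(H+1)^{TD^n}\ge\exp\big(\tfrac14\,T\varepsilon\delta^nR^{2n+2}\big).
$$
If $T>4C_0/(\varepsilon\delta^n)$, then two of these arrays give the same
restriction. Their difference $a$ is non-zero, satisfies
$|a_{j\alpha}|\le H$, and $F_a$ vanishes on $\Lambda\cap B_R$. By
Corollary~\ref{cor:extra}, $F_a\equiv0$. This relation is non-trivial, because
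the $P_\alpha$ are linearly independent.
\end{proof}

\begin{lemma}\label{lem:diff}
Let $v_1,\dots,v_{2n}$ be a $\bZ$-basis of $\Lambda$. Assume that an entire
function $f$ satisfies equations
\begin{equation}\label{eq:diff}
\sum_{k=0}^{m_j}p_{jk}(z)f(z+kv_j)=0,\qquad j=1,\dots,2n,
\end{equation}
where $m_j\ge1$, the $p_{jk}$ are polynomials, and
$p_{j0}\,p_{jm_j}\not\equiv0$. Then $\log^+M(f,r)=O(r\log r)$.
\end{lemma}

\begin{proof}
The coefficients have zeros, so we estimate integrals rather than values. For
every non-zero polynomial $p$,
\begin{equation}\label{eq:logint}
\sup_{z\in\cn}\int_{B(z,1)}\log^+\frac1{|p(w)|}\,dw<\infty .
\end{equation}
Indeed, after a unitary change of coordinates $p$ is a constant multiple of a
polynomial that is monic in $w_1$. For fixed $w_2,\dots,w_n$ it splits into
factors $w_1-a$, and $\int_\bC\log^+|w_1-a|^{-1}\,dw_1=\pi/2$ for every $a$.

Let $S=\{\sum_jk_jv_j:\ k_j\in\bZ,\ 0\le k_j<m_j\}$ and
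$$
G(w)=\max_{s\in S}|f(w+s)|,\qquad u(z)=\int_{B(z,1)}\log^+G(w)\,dw .
$$
The terms of $G(w+v_j)$ that do not already occur in $G(w)$ have the form
$|f(w+s+m_jv_j)|$, where $s\in S$ and $k_j=0$. We solve \eqref{eq:diff} at the
point $w+s$ for its last term and obtain, for almost every $w$,
$$
\log^+G(w+v_j)\le\log^+G(w)+C\log(2+|w|)
+\sum_{s\in S}\log^+\frac1{|p_{jm_j}(w+s)|}\,.
$$
Solving for the first term, we obtain the same estimate for $G(w-v_j)$ with
$p_{j0}(w+s-v_j)$ in place of $p_{jm_j}(w+s)$. By \eqref{eq:logint} it follows
that
$$
u(z\pm v_j)\le u(z)+C\log(2+|z|).
$$
Every $z\in\cn$ is reached from a bounded fundamental domain of $\Lambda$ in
$O(1+|z|)$ steps $\pm v_j$. Hence $u(z)\le C(1+|z|)\log(2+|z|)$. Finally,
$\log^+|f|$ is subharmonic and at most $\log^+G$, so that
$\log^+|f(z)|\le Cu(z)$.
\end{proof}

\subsection{Proof of the theorems}

\begin{proof}[Proof of Theorem~\ref{tm:general}]
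A non-zero entire function that vanishes on $\Lambda$ is integer-valued and
cannot be a polynomial. Thus $\gamma(\Lambda)\le\sigma(\Lambda)$. The other
upper bound is Proposition~\ref{prop:construct}.

For the lower bound let $f\not\equiv0$ be integer-valued with
$\tau_0=\type f<\sigma(\Lambda)/e$, and let $T$ be given by
Proposition~\ref{prop:relation}. For each $j$ the translates
$f(\cdot+kv_j)$, $0\le k<T$, are integer-valued and have type $\tau_0$, so
they are linearly dependent over $\bC[z]$. A non-trivial relation has at least
two non-zero terms. After a shift of the variable it takes the form
\eqref{eq:diff}. By Lemma~\ref{lem:diff}, $f$ has type $0$.

The powers $1,f,\dots,f^{T-1}$ are then integer-valued and of type $0$ as
well. A second application of Proposition~\ref{prop:relation} yields an
equation
$$
p_mf^m+\dots+p_1f+p_0=0
$$
with polynomials $p_k$, where $m\ge1$ and $p_m\not\equiv0$. The entire
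function $p_mf$ satisfies a monic equation over $\bC[z]$. It therefore has
polynomial growth and is a polynomial. So $f$ is rational and entire, that is,
$f$ is a polynomial.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tm:sympl}]
If $\Lambda=c\adj$, then $c=|\Lambda|^{1/n}$, because $|\adj|=1/|\Lambda|$.
The lattice $c^{-1/2}\Lambda$ equals its adjoint, and the substitution
$z\mapsto c^{1/2}z$ multiplies all types by $c$. We may therefore assume that
$\Lambda=\adj$ and $\gamma_0=\pi/(2e)$.

By Lemma~\ref{lem:sympl} we have $\sigma(\Lambda)=\sigma(\adj)\ge\pi/2$. The
lower bound in \eqref{eq:main} gives (i). Proposition~\ref{prop:construct}
gives uncountably many transcendental integer-valued functions of type at most
$\pi/(2e)$. By (i) their type is exactly $\pi/(2e)$, which proves (ii).
\end{proof}

\subsection{Further lattices}

The exact value of $\gamma(\Lambda)$ also follows for lattices that are built
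from symplectic pieces.

\begin{cor}\label{cor:flag}
Let $\Lambda$ be an $\cO$-lattice and let
$0=V_0\subsetneq V_1\subsetneq\dots\subsetneq V_m=\cn$ be complex subspaces
such that $\Lambda\cap V_j$ is a lattice in $V_j$. Let $\Lambda_j$ be the
orthogonal projection of $\Lambda\cap V_j$ onto $W_j=V_j\ominus V_{j-1}$, and
put $a_j=|\Lambda_j|^{1/\dim_\bC W_j}$. If every $\Lambda_j$ is symplectic in
$W_j$, then
$$
\frac{\pi}{2e\max_ja_j}\le\gamma(\Lambda)\le\frac{\pi}{2e\,a_m}\,.
$$
In particular, $\gamma(\Lambda)=\pi/(2e\,a_m)$ if $a_m$ is the largest of the
$a_j$.
\end{cor}

\begin{proof}
Let $F$ vanish on $\Lambda$ and have type less than $\pi/(2\max_ja_j)$. We
show by induction that $F$ vanishes on $\Lambda+V_j$. If this holds for $j-1$
and $x\in\Lambda+V_{j-1}$, then the function $w\mapsto F(x+w)$ on $W_j$
vanishes on $\Lambda_j$. By Lemma~\ref{lem:sympl} and a dilation,
$\sigma(\Lambda_j)\ge\pi/(2a_j)$, so this function is zero. This completes the
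induction, and for $j=m$ we get $F\equiv0$. Hence
$\sigma(\Lambda)\ge\pi/(2\max_ja_j)$, and the lower bound follows from
Theorem~\ref{tm:general}.

For the upper bound we compose a function from Theorem~\ref{tm:sympl}(ii) for
$\Lambda_m$ with the orthogonal projection onto $W_m$.
\end{proof}

For instance, $\gamma(U\bZ[i]^n)=\pi/(2e)$ for every upper triangular complex
matrix $U$ with ones on the diagonal.

A simple lattice that our results leave undecided is
$$
\Lambda=\begin{pmatrix}1&1/2\\0&\sqrt3/2\end{pmatrix}\bZ[i]^2 .
$$
Here $a_1=1$ and $a_2=3/4$, so Corollary~\ref{cor:flag} gives
$$
\frac{\pi}{2e}\le\gamma(\Lambda)\le\frac{2\pi}{3e}\,.
$$
The value $\pi/(\sqrt3\,e)$ suggested by the covolume lies strictly between
these bounds. Gr\"ochenig and Lyubarskii~\cite[Thm.~4.1]{GL} constructed a
non-zero function in $\cF^\infty_1$ that vanishes on this lattice. Thus
$\sigma(\Lambda)=\pi/2$, and a better lower bound cannot come from a larger
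exponent in \eqref{eq:schwarz}. We do not know $\gamma(\Lambda)$ in this case.

\begin{thebibliography}{99}

\bibitem{BBGK}
V.~Bargmann, P.~Butera, L.~Girardello, and J.~R. Klauder.
On the completeness of the coherent states.
{\em Rep. Math. Phys.}, 2:221--228, 1971.

\bibitem{Be}
A.~Beurling.
{\em The Collected Works of Arne Beurling, Vol.~2: Harmonic Analysis}.
Birkh\"auser, Boston, 1989.

\bibitem{BL}
E.~Bombieri and S.~Lang.
Analytic subgroups of group varieties.
{\em Invent. Math.}, 11:1--14, 1970.

\bibitem{FK}
H.~G. Feichtinger and W.~Kozek.
Quantization of TF lattice-invariant operators on elementary LCA groups.
In {\em Gabor Analysis and Algorithms}, pages 233--266. Birkh\"auser, Boston,
1998.

\bibitem{Fu}
S.~Fukasawa.
\"Uber ganzwertige ganze Funktionen.
{\em T\^ohoku Math. J.}, 27:41--52, 1926.

\bibitem{Ge}
A.~O. Gelfond.
Sur les propri\'et\'es arithm\'etiques des fonctions enti\`eres.
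{\em T\^ohoku Math. J.}, 30:280--285, 1929.

\bibitem{Gra}
F.~Gramain.
Sur le th\'eor\`eme de Fukasawa-Gel'fond.
{\em Invent. Math.}, 63:495--506, 1981.

\bibitem{G01}
K.~Gr\"ochenig.
{\em Foundations of Time-Frequency Analysis}.
Birkh\"auser, Boston, 2001.

\bibitem{G07}
K.~Gr\"ochenig.
Gabor frames without inequalities.
{\em Int. Math. Res. Not.}, 2007, Art. ID rnm111.

\bibitem{G11}
K.~Gr\"ochenig.
Multivariate Gabor frames and sampling of entire functions of several
variables.
{\em Appl. Comput. Harmon. Anal.}, 31:218--227, 2011.

\bibitem{GL}
K.~Gr\"ochenig and Y.~Lyubarskii.
Sampling of entire functions of several complex variables on a lattice and
multivariate Gabor frames.
{\em Complex Var. Elliptic Equ.}, 65:1717--1735, 2020.

\bibitem{GO}
K.~Gr\"ochenig and J.~Ortega-Cerd\`a.
Marcinkiewicz-Zygmund inequalities for polynomials in Fock space.
{\em Math. Z.}, 302:1409--1428, 2022.

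\bibitem{Gru}
L.~Gruman.
Propri\'et\'es arithm\'etiques des fonctions enti\`eres.
{\em Bull. Soc. Math. France}, 108:421--440, 1980.

\bibitem{Ja}
A.~J. E.~M. Janssen.
Duality and biorthogonality for Weyl-Heisenberg frames.
{\em J. Fourier Anal. Appl.}, 1:403--436, 1995.

\bibitem{Ma}
D.~W. Masser.
Sur les fonctions enti\`eres \`a valeurs enti\`eres.
{\em C. R. Acad. Sci. Paris S\'er. A}, 291:1--4, 1980.

\bibitem{Os}
A.~Ostrowski.
\"Uber ganzwertige Polynome in algebraischen Zahlk\"orpern.
{\em J. Reine Angew. Math.}, 149:117--124, 1919.

\bibitem{Pe}
A.~M. Perelomov.
On the completeness of a system of coherent states.
{\em Theoret. and Math. Phys.}, 6:156--164, 1971.

\bibitem{Po}
G.~P\'olya.
\"Uber ganzwertige Polynome in algebraischen Zahlk\"orpern.
{\em J. Reine Angew. Math.}, 149:97--116, 1919.

\bibitem{RS}
A.~Ron and Z.~Shen.
Weyl-Heisenberg frames and Riesz bases in $L_2(\bR^d)$.
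{\em Duke Math. J.}, 89:237--282, 1997.

\bibitem{Wa}
M.~Waldschmidt.
P\'olya's theorem by Schneider's method.
{\em Acta Math. Acad. Sci. Hungar.}, 31:21--25, 1978.

\end{thebibliography}

\end{document}
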